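# Equivalence of Two-Loop MHV Superstring Amplitudes in the Pure Spinor and RNS Formalisms at All Multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-loop amplitudes of the pure spinor and RNS formalisms have so far been compared for four and five massless states. It is shown here that, for any number of Neveu-Schwarz and Ramond massless states with four-dimensional momenta, the two-loop maximally helicity violating integrands of the two formalisms agree up to total derivatives. Both are given by one explicit determinant, which contains no sum over spin structures and no pure spinor integral.

## 1. Introduction

Superstring theory has more than one prescription for computing perturbative amplitudes, and their agreement is a basic test of each. The Ramond-Neveu-Schwarz (RNS) formalism [1] follows from gauge-fixing worldsheet supergravity. Its spacetime supersymmetry appears only after summing over spin structures, and beyond one loop one must also integrate over odd moduli.

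The pure spinor formalism [2] keeps supersymmetry manifest and has no odd moduli. However, its loop prescription [3,4] uses a composite $b$ ghost and is not obtained by gauge-fixing, so agreement with RNS has to be demonstrated.

Early comparisons were made at tree level in [5] and at one loop in [6]. At two loops, the massless four-point amplitude was computed with RNS methods in [7] and with pure spinors in [8]. Berkovits and Mafra [9] showed that these results coincide for Neveu-Schwarz states. The computation was repeated in the non-minimal formalism in [10], and the overall normalization was matched in [11].

At five points, the low-energy limit was found in [12]. D'Hoker, Mafra, Pioline and Schlotterer [13] then constructed the full amplitude by imposing consistency conditions on pure spinor building blocks. D'Hoker and Schlotterer [14] reproduced its parity-even Neveu-Schwarz part by a long RNS computation. I know of no two-loop comparison in the literature for six or more states.

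In this paper, the equivalence will be established for every number $N$ of massless states in the maximally helicity violating (MHV) sector, to all orders in $\alpha'$. The common amplitude will also be computed in closed form. External momenta are restricted to four dimensions, while loop momenta remain ten-dimensional. Other helicity sectors are not treated, so the five-point result of [14] for general ten-dimensional polarizations is not a special case.

The proof shows that power counting, gauge invariance and supersymmetry leave only one possible MHV amplitude, whose coefficient is fixed by the four-point result. Several of its ideas have precedents. Uniqueness from gauge invariance was studied for field theory trees in [15]. The relation between total derivatives and the scattering equations [16] is known from twisted cohomology [17]. The determinant is a genus-two relative of those of Hodges and Skinner [18], and it has the form of a correlator of twisted fermions like those in [19]. One-loop MHV string integrands were studied in [20].

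## 2. Comparison of $N$-Point Two-Loop Amplitudes

### 2.1. The amplitudes and the result

At fixed loop momenta, a closed string integrand is a product of left- and right-moving chiral amplitudes [21]. In the non-minimal pure spinor formalism [4,10] and in the RNS formalism [22,23], the two-loop chiral amplitudes are

$$K^{PS}e^{\mathcal S}=\Big\langle \mathcal N\, b_1b_2b_3\prod_{j=1}^N U_j(z_j)\Big\rangle,\qquad 
K^{RNS}e^{\mathcal S}=\sum_{\rm spin}\Big\langle b_1b_2b_3\prod_y X(y)\prod_{j=1}^N U_j(z_j)\Big\rangle . \tag{2.1}$$

Here $b_1,b_2,b_3$ are the $b$ ghost insertions for the three entries of the period matrix $\Omega$, $\mathcal N$ is the zero-mode regulator, and $X(y)$ are picture-changing operators. With $\alpha'=2$,

$$\mathcal S=\frac{\Omega_{IJ}\,\ell^I\!\cdot\ell^J}{4\pi i}+\sum_j k_j\cdot\ell^I\!\int^{z_j}\!\omega_I+\sum_{i<j}k_i\cdot k_j\ln E(z_i,z_j), \tag{2.2}$$

where $\ell^I/2\pi i$ are the loop momenta, $\omega_I$ are the holomorphic one-forms and $E$ is the prime form.

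Each $\partial x$ in (2.1) is either contracted with another $\partial x$ or replaced by an expression linear in momenta. So $K$ is a polynomial in the momenta. At the point $z_j$ this expression is

$$P_j=\ell^I\omega_I(z_j)+\sum_{l\ne j}k_l\,G_{jl},\qquad G_{jl}=\partial_{z_j}\ln E(z_j,z_l). \tag{2.3}$$

Let $t^A=(\Omega_{11},\Omega_{12},\Omega_{22},z_1,\dots,z_N)$ and $\nabla_A=\partial_A+\partial_A\mathcal S$. The insertions in (2.1) are chosen to depend holomorphically on $t$ near a given point. Changing them adds a total derivative

$$\nabla_A\Lambda^A, \tag{2.4}$$

where the $\Lambda^A$ are holomorphic in $t$ and polynomial in the momenta. This is an instance of the standard identity, used throughout below, that a BRST-exact insertion gives the total derivative of a correlator of the same type [4,22,23].

Now take four-dimensional momenta $k_j=|j\rangle[j|$, with $k_i\cdot k_j=\langle ij\rangle[ij]$, and define $\langle\xi|P|j]=P\cdot(|\xi\rangle[j|)$. The gluon polarizations are

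$$\varepsilon_j^+=\frac{|\eta\rangle[j|}{\langle\eta j\rangle},\qquad \varepsilon_j^-=\frac{|j\rangle[\tilde\eta|}{[j\tilde\eta]},$$

with reference spinors $\eta,\tilde\eta$. The notation $K\simeq K'$ will mean that near every $t$, the difference $K-K'$ has the form (2.4) with $\Lambda^A$ polynomial in the spinors and loop momenta. Denominators made of brackets of external and reference spinors are allowed, since they are constant in all the integrations.

The massless chiral states form an $\mathcal N=4$ multiplet, which is described by Grassmann variables $\chi_j^f$ for $f=1$ to $4$ [24]. The MHV amplitudes are the terms of degree eight in $\chi$. The amplitude in which gluons $a,b$ have negative helicity and all other states are positive-helicity gluons will be called $K_{ab}$.

To state the result, put $\phi_j=\varepsilon_j^+\cdot P_j$. Introduce $N+4$ variables, consisting of $v_1,\dots,v_N$ and two dotted spinors $u^1,u^2$. Let $\Phi$ be the $(N+2)\times(N+4)$ matrix whose rows are the linear forms

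$$\rho_j=\phi_jv_j-\sum_{l\ne j}[jl]\,G_{jl}\,v_l-\omega_I(z_j)\,[j\,u^I],\qquad \sum_{l=1}^N|l]\,v_l . \tag{2.5}$$

Let $D_{ab}$ be the determinant obtained by appending the two rows $v_a$ and $v_b$ to $\Phi$. It will be shown that for all $N\ge4$,

$$\boxed{\;K^{PS}_{\rm MHV}\;\simeq\;K^{RNS}_{\rm MHV}\;\simeq\;c\,\delta^8(q)\,\frac{D_{ab}}{\langle ab\rangle}\;} \tag{2.6}$$

for any pair $a,b$, where $\delta^8(q)=\prod_f\sum_{i<j}\langle ij\rangle\chi_i^f\chi_j^f$. The constant $c$ is independent of $N$ and is fixed by the four-point amplitude. In particular, $K_{ab}\simeq c\langle ab\rangle^3D_{ab}$.

Gluon amplitudes depend on the six transverse components of $\ell^I$ only through $\mu^{IJ}=\ell^I_\perp\cdot\ell^J_\perp$. The same can be assumed of their $\Lambda^A$ after averaging over $SO(6)$. From now on $\ell^I$ denotes the four-dimensional components. Assign degree $\frac12$ to the external spinors, $1$ to $\ell^I$, $2$ to $\mu^{IJ}$ and $0$ to the polarizations.

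The proof of (2.6) consists of showing that all three expressions have the following properties, and that these properties determine the amplitude.

**(i)** $K_{ab}$ is a Lorentz-invariant polynomial in the spinors, polarizations, $\ell^I$ and $\mu^{IJ}$. It has the helicity weights of its external states and degree at most $N+2$.

**(ii)** Changing the reference spinors changes $K_{ab}$ by a total derivative.

**(iii)** $\langle ij\rangle^4K_{ab}\simeq\langle ab\rangle^4K_{ij}$.

**(iv)** For $N=4$, $K_{12}\simeq c\langle12\rangle^3D_{12}$. For $N\geq5$, set the spinors of legs $5,\dots,N$ to zero at fixed polarizations. The degree $N+2$ part of $K_{12}$ then becomes the degree six part of the four-point $K_{12}$, multiplied by $\prod_{j\ge5}\varepsilon_j\cdot P_j$.

### 2.2. The determinant

Counting rows and columns shows that $D_{ab}$ has degree $N-1$. Rescaling $|j]\to\tau|j]$ and $|j\rangle\to\tau^{-1}|j\rangle$ multiplies both row $j$ and column $j$ of $\Phi$ by $\tau$. So $\langle ab\rangle^3D_{ab}$ satisfies (i).

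For $N=4$ the determinant is block triangular. With $\Delta_{ij}=\epsilon^{IJ}\omega_I(z_i)\omega_J(z_j)$, one finds

$$D_{12}=\pm[34]\Big([13][24]\Delta_{14}\Delta_{23}-[14][23]\Delta_{13}\Delta_{24}\Big). \tag{2.7}$$

This polynomial is non-zero for every $t$, because $\Delta_{ij}$ vanishes for distinct points only when the hyperelliptic involution exchanges them. Momentum conservation gives

$$\langle12\rangle^3D_{12}=\mp\langle12\rangle^2[34]^2\big(k_1\cdot k_3\,\Delta_{14}\Delta_{23}+k_1\cdot k_4\,\Delta_{13}\Delta_{24}\big). \tag{2.8}$$

The last factor is $-\frac16$ times the function $\mathcal Y$ of [9], and $\langle12\rangle^2[34]^2$ is proportional to $t_8F^4$. So (2.8) is the known four-point amplitude. When the spinors of leg $j$ vanish, row and column $j$ reduce to the single entry $\phi_j$. This completes (iv).

To check (ii), define $B_{jl}=\partial_{z_l}G_{jl}=B_{lj}$. Allow each positive-helicity leg its own reference spinor, and consider

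$$\hat D=\exp\Big(\sum_{j<l}\varepsilon_j\cdot\varepsilon_l\,B_{jl}\,\frac{\partial}{\partial\phi_j}\frac{\partial}{\partial\phi_l}\Big)D_{ab}.$$

This equals $D_{ab}$ when the reference spinors are equal. It is linear in each $\phi_j$, and $\partial\hat D/\partial\phi_j$ depends on $z_j$ only through the other $\phi_l$, with $\partial_{z_j}\phi_l=\varepsilon_l\cdot k_jB_{jl}$. Therefore $\varepsilon_j\to\varepsilon_j+k_j$ changes $\hat D$ by $\nabla_{z_j}(\partial\hat D/\partial\phi_j)$. Changing the reference spinors one at a time proves (ii).

To check (iii), write $\mathcal E_j=\partial_{z_j}\mathcal S=k_j\cdot P_j$. Contracting with $\langle\eta|$ and with $\langle j|$ shows that

$$\phi_j|j\rangle-P_j|j]=\frac{\mathcal E_j}{\langle\eta j\rangle}\,|\eta\rangle . \tag{2.9}$$

For any spinor $\xi$, let $v(\xi)$ be the vector with $v_l=\langle\xi l\rangle$ and $[j\,u^I]=\langle\xi|\ell^I|j]$. The last two rows of $\Phi$ vanish on $v(\xi)$ by momentum conservation, and (2.9) gives

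$$\rho_j\big(v(\xi)\big)=\langle\xi\eta\rangle\,\mathcal E_j/\langle\eta j\rangle. \tag{2.10}$$

Append three rows $v_a,v_b,v_i$ to $\Phi$, and let $C_j$ be the determinant with $\rho_j$ omitted. Cramer's relation among these $N+5$ rows, evaluated on $v(\xi)$ with $\xi=|a\rangle$, reads

$$\langle ab\rangle D_{ai}-\langle ai\rangle D_{ab}=\pm\langle a\eta\rangle\sum_j(-1)^j\,\mathcal E_j\,\frac{C_j}{\langle\eta j\rangle}. \tag{2.11}$$

For $l\ne j$, the expression

$$\partial_{z_l}\big(\langle\eta j\rangle\rho_j\big)=[jl]\,B_{jl}\big(\langle\eta l\rangle v_j-\langle\eta j\rangle v_l\big)$$

is symmetric in $j$ and $l$. So the terms of $\sum_j(-1)^j\partial_{z_j}C_j/\langle\eta j\rangle$ cancel in pairs. One can therefore replace $\mathcal E_j$ by $\nabla_{z_j}$ in (2.11), which makes it a total derivative. Hence $D_{ab}/\langle ab\rangle$ is independent of the pair $a,b$ up to total derivatives, and (iii) follows.

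### 2.3. The pure spinor amplitude

In this subsection $\lambda,\bar\lambda,r,s,w,\bar w,\theta,p,d$ are the worldsheet fields of [4]. The vertex operator is

$$U=\partial\theta^\alpha A_\alpha+\Pi^mA_m+d_\alpha W^\alpha+\tfrac12N^{mn}\mathcal F_{mn}.$$

The non-trivial part of (i) is the bound on the degree. Assign weight $+1$ to $\theta,\lambda,\bar w,s$ and weight $-1$ to $p,w,\bar\lambda,r$. The action and the constraints respect this weight. For any monomial, define the index

$$\iota=(\text{number of factors of }k\text{ and }\partial x)-\tfrac12(\text{weight}).$$

Then $\iota(d)\le\frac12$, $\iota(\Pi)\le1$ and $\iota(N^{mn})=0$.

For a gluon, the terms in the $\theta$-expansions of $A_\alpha$, $A_m$, $W^\alpha$, $\mathcal F_{mn}$ have the forms $\theta^{2n+1}k^n$, $\theta^{2n}k^n$, $\theta^{2n+1}k^{n+1}$, $\theta^{2n}k^{n+1}$. Their indices are $-\frac12,0,\frac12,1$, so $\iota(U)\le1$.

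The $b$ ghost [4,10] is a sum of terms of the schematic forms

$$s\,\partial\bar\lambda,\qquad\frac{\bar\lambda(\Pi d,\;N\partial\theta,\;J\partial\theta,\;\partial^2\theta)}{\bar\lambda\lambda},\qquad\frac{\bar\lambda r(dd,\;N\Pi)}{(\bar\lambda\lambda)^2},\qquad\frac{\bar\lambda r^2dN}{(\bar\lambda\lambda)^3},\qquad\frac{\bar\lambda r^3NN}{(\bar\lambda\lambda)^4},$$

so $\iota(b)\le2$. The exponent of $\mathcal N$ consists of $\bar\lambda\lambda$, $r\theta$, $N\bar N$, $J\bar J$ and $(s\bar\lambda)(\lambda d)$, so $\iota(\mathcal N)\le0$. The integrand of (2.1) therefore has $\iota\le N+6$.

Contractions preserve the weight, so a selection rule follows from the zero-mode measures of [4]. The measures $[d\lambda]$, $[d\bar\lambda]$, $[dr]$, $d^{16}\theta$ have weights $8,-8,8,-16$. For each of the two handles, $[dw]$, $[d\bar w]$, $[ds]$, $d^{16}p$ have weights $-8,8,-8,16$. The total is $8$, so only terms of weight $-8$ contribute. Such terms contain at most $(N+6)-4=N+2$ factors of $k$ and $\partial x$, which proves (i).

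A gauge transformation changes $U$ by a derivative in $z$, which proves (ii).

A supersymmetry transformation with parameter $\epsilon$ leaves $b$ and the loop momenta invariant. It maps $U$ to the vertex operator of the transformed state, up to a gauge transformation. It changes $\mathcal N$ by a multiple of $(\epsilon r)\mathcal N$, which is the BRST variation of $(\epsilon\bar\lambda)\mathcal N$. With only three $b$ ghosts there is no surface term at $\bar\lambda\lambda=0$ [4]. So the supersymmetry Ward identities hold up to total derivatives.

Eight of the supercharges act as multiplication by $\sum_j|j\rangle\chi_j^f$. Their Ward identities force the terms of degree eight in $\chi$ to have the form

$$K_{\rm MHV}\simeq\delta^8(q)\,M,\qquad K_{ab}\simeq\langle ab\rangle^4M, \tag{2.12}$$

for some $M$. This proves (iii).

Finally, at $k=0$ the gluon superfields are $A_\alpha=\frac12\varepsilon_m(\gamma^m\theta)_\alpha$, $A_m=\varepsilon_m$ and $W=\mathcal F=0$, so that $U=\varepsilon\cdot\partial x$. Contracting this with another $\partial x$ lowers the degree by two. The leading term therefore comes from replacing it by $\varepsilon\cdot P_j$, which fixes the normalization of $U$. Together with the four-point result of [8,9,10] and (2.8), this proves (iv).

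### 2.4. The RNS amplitude

Put all gluons in picture zero, where $U=\big(\varepsilon\cdot\partial x+(k\cdot\psi)(\varepsilon\cdot\psi)\big)e^{ik\cdot x}$ up to factors of $i$. There are then two picture-changing operators. Each $U$ and each $X$ contains at most one factor of $k$ or $\partial x$, which proves (i).

Property (ii) and the zero-momentum limit in (iv) follow as before. The four-point amplitude is the one computed in [7]. It was obtained there in a different gauge slice, which changes the integrand only by a total derivative [25]. Its normalization agrees with the pure spinor one [11].

For (iii), the argument of Verlinde and Verlinde [22] will be repeated to confirm that the total derivatives have the form (2.4). Insert the picture $-\frac12$ supersymmetry current $e^{-\varphi/2}S_\alpha(w)$ into an amplitude with an odd number of Ramond states. This requires at least three picture-changing operators. After the sum over spin structures, the result is a single-valued meromorphic one-form in $w$, so its residues sum to zero.

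The residues at the $z_j$ give the supersymmetry variations of the external states. Their pictures can be restored by moving picture-changing operators, at the cost of total derivatives. There is no residue at $X$ or at $b$, since both commute with the supercharge.

The remaining poles are spurious. They lie at the zeros of

$$\vartheta[\delta]\Big(\sum y-\tfrac12w-\tfrac12\sum_{\rm Ramond}z_j-2\Delta\Big),$$

where $\delta$ is the spin structure and $\Delta$ is the Riemann class. For generic $y_2$, this function does not vanish identically in $y_1$ at any value of $w$. So for each spurious pole one can choose a point $y_1'$ such that, after replacing $y_1$ by $y_1'$, a small disc around that pole contains no pole at all.

The residue is then the integral around the disc of the correlator with $X(y_1)$ replaced by

$$X(y_1)-X(y_1')=\{Q,\xi(y_1)-\xi(y_1')\},$$

where $Q$ is the BRST charge and $\xi$ is the fermion of the bosonized superghosts. Since the contour integral of the current is BRST invariant, this is a total derivative. Its $\Lambda^A$ are contour integrals of free-field correlators with the same exponentials, so they are polynomial in the momenta.

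The Ward identities therefore hold up to terms (2.4), and (2.12) and (iii) follow.

### 2.5. Leading terms modulo total derivatives

The $N+3$ functions $\partial_A\mathcal S$ are homogeneous of degree two. The three equations $\partial\mathcal S/\partial\Omega_{IJ}=0$ simply determine $\mu^{IJ}$. Let $Z_t$ be the variety of spinors and loop momenta $\ell^I$ defined at fixed $t$ by

$$\sum_jk_j=0,\qquad\mathcal E_1=\dots=\mathcal E_N=0. \tag{2.13}$$

It is shown in the appendix that $Z_t$ is a complete intersection for every $t$ and $N\ge4$, and that it is reduced and irreducible for $N\ge5$. This has two standard consequences for polynomials modulo momentum conservation:

**(a)** If $\Lambda^A\partial_A\mathcal S=0$, then $\Lambda^A=C^{AB}\partial_B\mathcal S$ with $C^{AB}$ antisymmetric.

**(b)** For $N\ge5$, a polynomial which vanishes on $Z_t$ has the form $\Lambda^A\partial_A\mathcal S$.

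In each degree these are statements about finite matrices whose ranks do not depend on $t$. They therefore hold locally with coefficients holomorphic in $t$.

Suppose that a polynomial $K$ of degree $m$ equals $\nabla_A\Lambda^A$. If $\Lambda^A$ has degree greater than $m-2$, its leading part satisfies the hypothesis of (a). Replacing $\Lambda^A$ by $\Lambda^A-\nabla_BC^{AB}$ lowers its degree, and it does not change $K$ because the $\nabla_A$ commute. After repeating this step, one finds that the degree $m$ part of $K$ vanishes on $Z_t$.

Conversely, suppose $N\ge5$ and the leading part of $K$ vanishes on $Z_t$ for all nearby $t$. By (b) this part is $\Lambda^A\partial_A\mathcal S\simeq-\partial_A\Lambda^A$, so $K$ is equivalent to a polynomial of lower degree.

Since degrees are non-negative, this process ends. So for $N\ge5$, any $K$ which is not a total derivative has a representative of least degree. The leading part of that representative restricts to a function $\sigma(K)$ on $Z_t$. This function is non-zero for generic $t$ and does not depend on the representative.

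Because $Z_t$ is irreducible, $\sigma(fK)=f\sigma(K)$ for any product $f$ of spinor brackets that does not vanish on all of $Z_t$. The definition of $\sigma$ therefore extends to expressions with brackets in the denominator.

### 2.6. Uniqueness

Let $N\ge5$, and let $K_{ab}$ be either string amplitude. Suppose that

$$K'_{ab}=K_{ab}-c\langle ab\rangle^3D_{ab}$$

is not a total derivative. This difference satisfies (i), (ii) and (iii). So at a generic $t$,

$$M'=\sigma(K'_{ab})/\langle ab\rangle^4$$

is a non-zero Lorentz-invariant function on $Z_t$ which is independent of $a,b$ and of the reference spinors. Using this freedom, one sees that $M'$ is regular wherever all the external spinors are non-zero and some $\langle ab\rangle\ne0$. Let $m\le N+2$ be the degree of $\sigma(K'_{ab})$.

The equations (2.13) can be made linear. When the spinors are non-zero, (2.9) shows that $\mathcal E_j=0$ is equivalent to $P_j|j]=\phi_j|j\rangle$, and $\phi_j$ is then independent of $\eta$. By (2.10), the equations (2.13) say that $v(\xi)$ lies in the kernel of $\Phi$ for every $\xi$. A point of $Z_t$ is thus described by

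$$\big(|j],\phi_j\big)_{j=1}^N\in\mathbb C^{3N}\quad\text{and two vectors in }\ker\Phi. \tag{2.14}$$

The two vectors supply the two undotted components of $|j\rangle$ and of $\ell^I$.

Let $\mathcal B\subset\mathbb C^{3N}$ be the set on which, for each $j$, one has $|j]\ne0$ and $D_{jb}\ne0$ for some $b$. Over $\mathcal B$ the kernel is two-dimensional. For any basis of it, the brackets $\langle ab\rangle$ are proportional to the minors $D_{ab}$. So all the $|j\rangle$ are non-zero, $M'$ is regular, and

$$M_0=D_{ab}/\langle ab\rangle$$

is regular and nowhere zero.

The complement of $\mathcal B$ has codimension at least two. To see this, fix $j$ and consider a common factor of the polynomials $D_{jb}$ with $b\neq j$. Since $D_{jb}$ is independent of $\phi_j$ and $\phi_b$, the factor is independent of all the $\phi$'s. It therefore divides the coefficient of $\prod_{l\notin\{j,b,i,i'\}}\phi_l$ in $D_{jb}$, which is the non-zero determinant (2.7) for the four legs $j,b,i,i'$.

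Because $N\ge5$, these legs can be chosen to avoid any given leg other than $j$. So the factor depends only on $|j]$. A factor of an $SL(2)$ invariant is itself invariant, so it must be constant.

Now change the basis of $\ker\Phi$ by an element of $GL(2)$. The $SL(2)$ subgroup consists of Lorentz transformations and leaves $M'$ invariant. Under the scaling $|j\rangle\to\zeta|j\rangle$, $\ell^I\to\zeta\ell^I$, the momenta scale as $\zeta$ and the polarizations $\varepsilon^\pm$ scale as $\zeta^{\mp1}$. Hence

$$M'\to\zeta^{\,m-(N-2)+2-8}M'=\zeta^{-2\kappa}M',\qquad\kappa=\tfrac12(N+4-m)\ge1. \tag{2.15}$$

Since $\zeta=-1$ lies in $SL(2)$, $\kappa$ is an integer. Also, $M_0\to\zeta^{-2}M_0$. The ratio

$$R=M'/M_0^{\kappa}$$

is therefore independent of the basis and is a regular function on $\mathcal B$. As the complement of $\mathcal B$ has codimension at least two, $R$ is a polynomial in the $|j]$ and $\phi_j$.

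Under the helicity rescaling of leg $j$, one has $|j]\to\tau|j]$ and $\phi_j\to\tau^2\phi_j$. Both $M'$ and $M_0$ are multiplied by $\tau^2$, so

$$R\to\tau^{2-2\kappa}R\qquad\text{for every }j. \tag{2.16}$$

A non-zero polynomial in variables of positive weight cannot have negative weight. So $\kappa=1$, and $R$ is a constant $R(t)$. This means that $m=N+2$ and

$$\big(\text{degree }N+2\text{ part of }K'_{12}\big)=R(t)\,\langle12\rangle^3D_{12}\qquad\text{on }Z_t. \tag{2.17}$$

To determine $R(t)$, start from generic data (2.14) and scale $|j]\to\tau|j]$ for all $j\ge5$, this time holding the $\phi_j$ fixed. At $\tau=0$, the matrix $\Phi$ is the direct sum of the four-point matrix and the entries $\phi_5,\dots,\phi_N$. It has full rank by (2.7), so its kernel has a basis which is holomorphic in $\tau$.

For $j\ge5$, the spinor $|j\rangle=P_j|j]/\phi_j$ is of order $\tau$. The polarization $\varepsilon_j^+=\phi_j|\eta\rangle[j|/\langle\eta|P_j|j]$ has a finite limit, because the limiting $P_j$ is non-zero for generic $z_j$. The first four legs tend to a solution of the four-point equations (2.13).

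By (iv), the left-hand side of (2.17) tends to $\prod_{j\ge5}\phi_j$ times the degree six part of the four-point $K'_{12}$. The latter amplitude is a total derivative, so this limit vanishes by section 2.5. The right-hand side tends to $R(t)\prod_{j\ge5}\phi_j$ times the non-zero expression (2.8).

Hence $R(t)=0$, which contradicts the assumption that $K'_{ab}$ is not a total derivative. So $K_{ab}\simeq c\langle ab\rangle^3D_{ab}$ in both formalisms, and (2.12) extends this to all the MHV components. This proves (2.6). The conjugate amplitudes follow by exchanging the two types of spinor.

Although $\simeq$ was defined locally, the total derivatives can be patched together. Forms whose coefficients are polynomials times $e^{\mathcal S}$ are mapped to one another by homology shifts and modular transformations. The degree-lowering argument of section 2.5, applied to the exact Koszul complex of the $\partial_A\mathcal S$, shows that every closed form of this type with form degree below $N+3$ is locally exact. The differences between local primitives are therefore exact, and so are the successive differences on multiple overlaps. The usual partition-of-unity construction then gives a global smooth primitive, including for the terms of [23] which connect different choices of picture-changing operators.

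After pairing with the right-movers, the Type II and heterotic MHV integrands of the two formalisms thus differ by an exact form on the moduli space of smooth punctured surfaces. Boundary terms of exact forms are understood to be dropped by the usual analytic continuation in the momenta, and they have not been analyzed here. With this standard convention, the two formalisms give the same two-loop MHV amplitudes for any number of massless states.

## Appendix: The Scattering Equations

Fix $t$, and first consider $n\ge1$ legs whose spinors are all non-zero. Their solutions are described by (2.14) with $N$ replaced by $n$. Suppose that the cokernel of $\Phi$ has dimension $\nu$ on a locus of codimension $\gamma$ in $\mathbb C^{3n}$. The kernel then has dimension $2+\nu$, so the solutions above this locus have dimension at most $3n+4+2\nu-\gamma$. It will be shown that for $\nu\ge1$,

$$2\nu-\gamma\le\max(-1,\,4-n). \tag{A.1}$$

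A relation among the rows of $\Phi$ has the form $\sum_j\beta_j\rho_j+\sum_l[\psi_0\,l]v_l=0$. Associate to it the dotted spinor

$$\psi(z)=\psi_0-\sum_j\beta_j\,|j]\,\partial_{z_j}\ln E(z_j,z).$$

The coefficient of $u^I$ in the relation says that $\psi$ is single-valued. The coefficient of $v_j$ says that near $z_j$,

$$\psi(z)=\frac{\beta_j\,|j]}{z-z_j}+O(1),\qquad[j\,\psi(z_j)]=\beta_j\phi_j. \tag{A.2}$$

Conversely, every meromorphic spinor with no other poles that satisfies (A.2) gives a relation. These conditions define a rank-two bundle $V$ with trivial determinant, and $\nu=h^0(V)$.

A non-zero section $\psi$ generates a line subbundle $L$ of degree $d\ge0$, and $\nu\le h^0(L)+h^0(L^{-1})$. The ratio of the two components of $\psi$ is a map $h$ to $\mathbb P^1$, of some degree $e$.

Given $h$, set $m_j=0$ if $h(z_j)$ is not the direction of $|j]$. Otherwise, (A.2) allows a pole along $h$ for exactly one value of $\phi_j$. Set $m_j=2$ if $\phi_j$ has this value and $m_j=1$ if it does not. Then

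$$L=h^*\mathcal O(-1)\otimes\mathcal O\Big(\sum_j(m_j-1)z_j\Big),\qquad\sum_jm_j=n+d+e,\qquad d+e\le n. \tag{A.3}$$

The sum $\sum_jm_j$ is the number of conditions which $h$ imposes on the $|j]$ and $\phi_j$.

On a genus-two surface, the maps $h$ form a family of dimension $1$ for $e=0$ and of dimension $2e-1$ for $e\ge2$. There are none with $e=1$. If $d=0$, then $L$ is trivial and (A.3) fixes $h^*\mathcal O(1)$, so for $e\ge3$ the dimension drops to $2e-3$. Subtracting these dimensions from $\sum_jm_j$ gives lower bounds on $\gamma$.

First suppose that some section has $d\ge1$. Then $\nu\le d$, and $\nu\le d-1$ if $d\ge3$. For $e\ge2$, one has $\gamma\ge n+d-e+1\ge2d+1$. For $e=0$, one has $\gamma\ge n+d-1$, so $2\nu-\gamma$ is at most $-1$ if $d\ge3$ and at most $3-n$ if $d\le2$. In each case (A.1) holds.

Next suppose that all sections have $d=0$, so that $\nu\le2$. A single section gives $\gamma\ge n-1$ for $e\le2$ and $\gamma\ge n-e+3$ for $e\ge3$. If $\nu=2$, each point of the locus carries a one-parameter family of distinct maps $h$, so these bounds increase by one. This proves (A.1) except when $\nu=2$ and $e=n\ge5$, where one more condition is needed.

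In that case the components $\psi^1,\psi^2$ are sections of $\mathcal O(\sum z_j)$ with no common zero, and such pairs form an irreducible family. A second section $\psi'$ can be normalized so that $\psi^1\psi'^2-\psi^2\psi'^1=1$. For any holomorphic one-form $\omega$, the residue theorem then gives

$$\sum_{\psi^1=0}{\rm Res}\,\frac{\omega}{\psi^1\psi^2}=-\sum_{\psi^1=0}{\rm Res}\,\frac{\omega\,\psi'^1}{\psi^1}=0. \tag{A.4}$$

This fails for a generic pair. Indeed, $\mathcal O(\sum z_j)$ is very ample for $n\ge5$, so $\psi^2$ can approach a section which vanishes at exactly one zero of a generic $\psi^1$, and the left-hand side of (A.4) then diverges. So (A.4) is the required extra condition, and (A.1) is proved.

Now return to $N$ legs. A leg with $|j\rangle=0$ or $|j]=0$ drops out of (2.13) and contributes two dimensions. If only $n<N$ legs have non-zero spinors, (A.1) bounds the dimension by

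$$3n+4+\max(0,4-n)+2(N-n)=2N+4+\max(n,4).$$

This also holds for $n=0$, where the eight components of $\ell^I$ are free. For $N\ge4$, every stratum therefore has dimension at most $3N+4$. Since (2.13) consists of $N+4$ equations in $4N+8$ variables, every component has dimension at least $3N+4$. So $Z_t$ is a complete intersection.

For $N\ge5$, the only stratum of dimension $3N+4$ has $n=N$ and $\nu=0$. It is an open subset of a rank-four vector bundle over an open subset of $\mathbb C^{3N}$, so $Z_t$ is irreducible. On this stratum the equations are linear and of full rank, so $Z_t$ is generically reduced. A generically reduced complete intersection is reduced, which completes the proof.

## References

[1] P. Ramond, Phys. Rev. D3 (1971) 2415; A. Neveu and J.H. Schwarz, Nucl. Phys. B31 (1971) 86; D. Friedan, E. Martinec and S. Shenker, Nucl. Phys. B271 (1986) 93.

[2] N. Berkovits, *Super-Poincaré Covariant Quantization of the Superstring*, hep-th/0001035.

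[3] N. Berkovits, *Multiloop Amplitudes and Vanishing Theorems using the Pure Spinor Formalism for the Superstring*, hep-th/0406055.

[4] N. Berkovits, *Pure Spinor Formalism as an N=2 Topological String*, hep-th/0509120.

[5] N. Berkovits and B.C. Vallilo, *Consistency of Super-Poincaré Covariant Superstring Tree Amplitudes*, hep-th/0004171.

[6] L. Anguelova, P.A. Grassi and P. Vanhove, *Covariant One-Loop Amplitudes in D=11*, Nucl. Phys. B702 (2004) 269.

[7] E. D'Hoker and D.H. Phong, *Two-Loop Superstrings VI*, hep-th/0501197; Z.-J. Zheng, J.-B. Wu and C.-J. Zhu, *Two-Loop Superstrings in Hyperelliptic Language III*, hep-th/0212219.

[8] N. Berkovits, *Super-Poincaré Covariant Two-Loop Superstring Amplitudes*, hep-th/0503197.

[9] N. Berkovits and C.R. Mafra, *Equivalence of Two-Loop Superstring Amplitudes in the Pure Spinor and RNS Formalisms*, hep-th/0509234.

[10] N. Berkovits and C.R. Mafra, *Some Superstring Amplitude Computations with the Non-Minimal Pure Spinor Formalism*, hep-th/0607187.

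[11] H. Gomez and C.R. Mafra, *The Overall Coefficient of the Two-Loop Superstring Amplitude Using Pure Spinors*, arXiv:1003.0679.

[12] H. Gomez, C.R. Mafra and O. Schlotterer, *The Two-Loop Superstring Five-Point Amplitude and S-Duality*, arXiv:1504.02759.

[13] E. D'Hoker, C.R. Mafra, B. Pioline and O. Schlotterer, *Two-Loop Superstring Five-Point Amplitudes I, II*, arXiv:2006.05270 and arXiv:2008.08687.

[14] E. D'Hoker and O. Schlotterer, *Two-Loop Superstring Five-Point Amplitudes III*, arXiv:2108.01104.

[15] N. Arkani-Hamed, L. Rodina and J. Trnka, *Locality and Unitarity from Singularities and Gauge Invariance*, arXiv:1612.02797.

[16] D.J. Gross and P.F. Mende, Nucl. Phys. B303 (1988) 407; T. Adamo, E. Casali and D. Skinner, *Ambitwistor Strings and the Scattering Equations at One Loop*, arXiv:1312.3828.

[17] S. Mizera, *Aspects of Scattering Amplitudes and Moduli Space Localization*, arXiv:1906.02099; S.-J. Matsubara-Heo and S. Telen, *Twisted Cohomology and Likelihood Ideals*, arXiv:2301.13579.

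[18] A. Hodges, *A Simple Formula for Gravitational MHV Amplitudes*, arXiv:1204.1930; D. Skinner, *Twistor Strings for N=8 Supergravity*, arXiv:1301.0868.

[19] N. Berkovits and C. Vafa, *N=4 Topological Strings*, hep-th/9407190.

[20] S. He, R. Monteiro and O. Schlotterer, *String-Inspired BCJ Numerators for One-Loop MHV Amplitudes*, arXiv:1507.06288.

[21] E. D'Hoker and D.H. Phong, *Conformal Scalar Fields and Chiral Splitting on Super Riemann Surfaces*, Commun. Math. Phys. 125 (1989) 469.

[22] E. Verlinde and H. Verlinde, *Multiloop Calculations in Covariant Superstring Theory*, Phys. Lett. B192 (1987) 95; see also J.J. Atick, G. Moore and A. Sen, *Some Global Issues in String Perturbation Theory*, Nucl. Phys. B308 (1988) 1.

[23] A. Sen and E. Witten, *Filling the Gaps with PCO's*, arXiv:1504.00609.

[24] V.P. Nair, *A Current Algebra for Some Gauge Theory Amplitudes*, Phys. Lett. B214 (1988) 215.

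[25] E. Witten, *Superstring Perturbation Theory Revisited*, arXiv:1209.5461; C. Wang and X. Yin, *On the Equivalence between SRS and PCO Formulations of Superstring Perturbation Theory*, arXiv:2205.01106.
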